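\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in, letterpaper]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\NSW}{\mathsf{NSW}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A short proof of a constant factor approximation for\\
Nash social welfare with subadditive valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dobzinski, Li, Rubinstein and Vondr\'ak proved that Nash social welfare with
subadditive valuations can be approximated within a constant factor, in
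polynomial time, using demand queries. We give a short, self-contained proof.
Between two matchings, the algorithm solves one linear program and rounds it with
one random tree. The analysis uses no concentration inequality and no black-box
rounding theorem, and it gives a factor of $96$ in place of $375{,}000$.
\end{abstract}

\section{Introduction}

A set $\cI$ of $m$ indivisible items is to be divided among a set $\cA$ of $n$
agents, and agent $i$ values bundles according to a function
$v_i:2^{\cI}\to\RR_{\ge0}$. The \emph{Nash social welfare} (NSW) of an allocation
$\cS=(S_i)_{i\in\cA}$ into disjoint bundles is
\[
  \NSW(\cS)=\Big(\prod_{i\in\cA}v_i(S_i)\Big)^{1/n}.
\]
We write $\OPT$ for its maximum, and say that $\cS$ approximates it within a
factor $\alpha\ge1$ if $\NSW(\cS)\ge\OPT/\alpha$.

This objective, which originates in bargaining theory \cite{Nash50}, lies between
the sum and the minimum of the agents' values. As with the sum, one agent's loss
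can be offset by the gains of others. As with the minimum, one agent with value
zero ruins the allocation. The second feature is what makes rounding difficult.

\subsection{Preliminaries}

\paragraph{Valuation functions.}
A \emph{valuation} is a monotone set function $v$ with $v(\emptyset)=0$. It is
\emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$. Additive,
submodular and XOS valuations are special cases. All valuations in this paper are
subadditive. We abbreviate $v(\{j\})$ to $v(j)$ and $S\cup\{j\}$ to $S+j$.

\paragraph{Oracle access.}
A \emph{value query} asks for $v(S)$. A \emph{demand query} specifies item prices
$p_j$ and asks for a maximizer of $v(S)-\sum_{j\in S}p_j$. As usual, values are
rational, and ``polynomial'' refers to $n$, $m$ and the bit length of the values.
A value query can be answered with polynomially many demand queries \cite{BN09},
so we use both kinds.

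\subsection{Prior work}

For additive valuations, Cole and Gkatzelis \cite{CG15} obtained the first
constant factor. It was later improved to $e^{1/e}+\epsilon$ \cite{BKV18} and
recently beyond \cite{Vis26}. Garg, Husi\'c and V\'egh \cite{GHV21} introduced the
scheme of reserving a matching, dividing the other items, and then rematching. It
led to the factors $380$ \cite{LV21} and $4+\epsilon$ \cite{GHLVV23} for
submodular valuations. For subadditive valuations, value queries give a factor of
$O(n)$, and polynomially many of them cannot give $O(n^{1-\epsilon})$
\cite{BBKS20}.

With demand queries, Dobzinski, Li, Rubinstein and Vondr\'ak \cite{DLRV24} reached
a constant factor for subadditive valuations, namely $375{,}000$. They solve a
convex relaxation approximately and split the bundles in its support. They then
call Feige's rounding procedure for utilitarian welfare \cite{Feige09} as a black
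box in logarithmically many rounds, each of which keeps a random sample of the
items. The effect of sampling is controlled by Schechtman's concentration
inequality, which rests on Talagrand's $q$-point inequality.

We know of one other proof. Chen, Feng, Hu, Li and Zhang \cite{CFHLZ26} treat the
more general weighted problem, and their factor is constant when the weights are
equal. They solve a logarithmic configuration LP approximately, draw a matching
from a maximum-entropy distribution, and bound the damage caused by deleting the
matched items. They also repeat Feige's rounding, sharing the items among the runs
by a random coloring.

\subsection{Our results and techniques}

We reprove the main theorem of \cite{DLRV24} with a smaller constant.

\paragraph{Theorem.} (informal)
{\em A randomized polynomial-time algorithm using demand queries approximates
Nash social welfare with subadditive valuations within a factor of $96$ in
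expectation.}

\medskip
Apart from the simulation of value queries, the only outside tools are bipartite
matching and the ellipsoid method. The argument is direct, so the general
reduction to utilitarian rounding in \cite{DLRV24} is neither used nor reproved.

As in \cite{DLRV24}, we reserve a matching, compute a fractional allocation of the
other items with a target value for each agent, round it, and rematch. The main
simplification is that we round only once. An agent who cuts her bundles into
pieces worth about $4^{-t}$ times her target uses each item about $4^t$ times less
often. On the other hand, Lemma~\ref{lem:tree} delivers half the value of a piece,
except with probability $2^{-t}$, if we charge about $2^t$ times as much capacity
for it. The net charge is about $2^{-t}$, which is summable over $t$. Hence every
agent can request a piece at \emph{all scales at once}. She then falls short of
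her target by a factor of order $4^t$ with probability at most $2^{-t}$, so her
expected logarithmic loss is constant. Correlations between failures play no
role, and no items are subsampled.

A second simplification is to replace the logarithm in the relaxation by the
piecewise linear harmonic function. The relaxation becomes a linear program. It
can be solved exactly, and its optimality condition is the inequality we need.

\paragraph{Origins of the ideas.}
The two matchings and their analysis come from \cite{GHV21,LV21,GHLVV23}; we use
the rematching lemma in the form given in \cite{DLRV24}. Set splitting, and the
idea of tolerating exponentially large losses if they are exponentially rare, are
from \cite{DLRV24}. Resolving conflicts by symmetry in a random tree is due to
Feige \cite{Feige09}. Seddighin and Seddighin \cite{SS25}, in an existence proof
for maximin shares, generalized his guiding graph so that a bundle is shared by
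many copies of the instance instead of two, which lowers the failure probability.
MacRury et al.\ \cite{MNPSSS26} rederived Feige's guarantee from a subcritical
branching process. Lemma~\ref{lem:tree} is a variant of these constructions in
which each request has its own failure probability and each item simply picks a
uniformly random node. The harmonic objective is borrowed from proportional
approval voting (see \cite{ABCEFW17}). Our contribution is this form of the lemma,
its use at all scales simultaneously, and the resulting short proof.

\paragraph{Paper organization.}
Section~\ref{sec:algorithm} presents the algorithm and proves its approximation
guarantee. Section~\ref{sec:main} bounds the running time and completes the proof
of the main theorem. Two short arguments that follow earlier work are given in
full in the appendices: solving the LP (Appendix~\ref{app:lp}) and the rematching
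lemma (Appendix~\ref{app:rematching}).

\section{Optimizing NSW via relaxation and tree rounding}
\label{sec:algorithm}

\begin{theorem}
\label{thm:ratio}
For subadditive valuations, the following algorithm returns an allocation $\cS$
with $\E[\NSW(\cS)]\ge\OPT/96$.
\end{theorem}

\paragraph{NSW Algorithm.}
\begin{enumerate}
\item Compute a matching $\tau:\cA\to\cI$ of maximum product
  $\prod_i v_i(\tau(i))$, and reserve its items $\cH=\tau(\cA)$.
\item Solve \eqref{eq:lp} on the other items $\cI'=\cI\setminus\cH$. This gives
  each agent a target $U_i$.
\item Split the sets in the LP solution into pieces of value about $U_i/4^t$,
  separately for each scale $t=1,2,\ldots$
\item Round all scales together using one random tree. This gives disjoint sets
  $T_i\subseteq\cI'$.
\item Compute a matching $\sigma:\cA\to\cH$ of maximum product
  $\prod_i v_i(T_i+\sigma(i))$, and output $S_i=T_i+\sigma(i)$.
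\end{enumerate}
The next five subsections specify and analyze these five phases.

\subsection{Initial Matching}

By subadditivity, a bundle of positive value contains an item of positive value.
So if there is no matching with positive product, then $\OPT=0$ and we may output
any allocation. Assume from now on that $v_i(\tau(i))>0$ for all $i$. Define
\[
  \nu_i=\max_{j\in\cI'}v_i(j),\qquad \cA'=\{i\in\cA:\nu_i>0\},
\]
where $\nu_i=0$ if $\cI'$ is empty. Adding an item of $\cI'$ to a set raises $v_i$
by at most $\nu_i$, so $v_i(S)\le m\nu_i$ for all $S\subseteq\cI'$. Agents outside
$\cA'$ have no value for $\cI'$. They skip phases 2--4, and we set $U_i=0$ and
$T_i=\emptyset$ for them.

\subsection{Harmonic Relaxation}

In the following program, $i$ ranges over $\cA'$, $S$ over the subsets of $\cI'$,
and $k$ over $\{1,\ldots,m\}$.
\begin{equation}
\tag{Harmonic LP}\label{eq:lp}
\begin{aligned}
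\max\quad & \textstyle\sum_i\sum_k y_{i,k}/k\\
 & \textstyle\nu_i\sum_k y_{i,k}\le\sum_S v_i(S)\,x_{i,S} &&\forall i\\
 & \textstyle\sum_S x_{i,S}=1 &&\forall i\\
 & \textstyle\sum_i\sum_{S\ni j}x_{i,S}\le1 &&\forall j\in\cI'\\
 & x_{i,S}\ge0,\quad 0\le y_{i,k}\le1 &&\forall i,S,k.
\end{aligned}
\end{equation}
Demand queries yield an optimal solution with polynomial support
(Appendix~\ref{app:lp}). Fix one, and let
\[
  x_{ij}=\sum_{S\ni j}x_{i,S},\qquad
  V_i=\sum_S v_i(S)\,x_{i,S},\qquad U_i=V_i+\nu_i .
\]

\begin{lemma}
\label{lem:lp}
If $(B_i)_{i\in\cA'}$ are disjoint subsets of $\cI'$, then
$\sum_{i\in\cA'}v_i(B_i)/U_i\le n$.
\end{lemma}

\begin{proof}
Let $z_i=V_i/\nu_i$ and $z_i^*=v_i(B_i)/\nu_i$; both lie in $[0,m]$. Given $x$,
the best choice of $y$ has objective value $\sum_i\phi(z_i)$, where $\phi$ is the
continuous function with $\phi(0)=0$ and slope $1/k$ on $[k-1,k]$.

Move $x$ an $\epsilon$-fraction of the way toward the feasible solution that gives
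$B_i$ to each agent $i$. This changes $z_i$ by $\epsilon(z_i^*-z_i)$. For small
$\epsilon>0$, the old and new values of $z_i$ lie in a common interval
$[k_i-1,k_i]$ with $k_i\in\{1,\ldots,m\}$. The objective therefore changes by
$\epsilon\sum_i(z_i^*-z_i)/k_i$, and by optimality this is at most $0$. Since
$z_i\le k_i\le z_i+1$,
\[
  \sum_{i}\frac{v_i(B_i)}{U_i}=\sum_i\frac{z_i^*}{z_i+1}
  \le\sum_i\frac{z_i^*}{k_i}\le\sum_i\frac{z_i}{k_i}\le n.\qedhere
\]
\end{proof}

\subsection{Set Splitting}

A \emph{request} is a pair $(i,t)$, where $i\in\cA'$ and $t\ge1$ is an integer
with $U_i/4^t>\nu_i$. Since $U_i\le(m+1)\nu_i$, each agent has at most
$\log_4(m+1)$ requests.

\begin{lemma}
\label{lem:split}
For each request $(i,t)$, we can construct a distribution $\cD_{i,t}$ on subsets
$P\subseteq\cI'$ such that
\[
  v_i(P)\ge\frac{U_i}{4^t}-\nu_i\ \text{ always},\qquad
  \Pr[j\in P]\le\frac{x_{ij}}{4^t-1}\ \text{ for all }j\in\cI'.
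\]
\end{lemma}

\begin{proof}
Let $\theta=U_i/4^t>\nu_i$. For each $S$ with $x_{i,S}>0$, add the items of $S$
one by one to a piece. Whenever its value reaches $\theta-\nu_i$, close the piece
and start a new one. Closed pieces have value at most $\theta$, and the leftover
has value less than $\theta-\nu_i$. So if $S$ yields $c_S$ closed pieces,
subadditivity gives $v_i(S)+\nu_i\le(c_S+1)\theta$. Averaging over $S$ gives
$U_i\le(Z+1)\theta$, where $Z=\sum_S c_S\,x_{i,S}$. That is, $Z\ge4^t-1$.

Let $\cD_{i,t}$ select each closed piece of each $S$ with probability $x_{i,S}/Z$.
The pieces of one set are disjoint, so $\Pr[j\in P]\le x_{ij}/Z$.
\end{proof}

\subsection{Tree Rounding}

The next lemma is the core of the proof. We state it for an abstract finite set
$\cQ$ of requests.

\begin{lemma}
\label{lem:tree}
Let each $a\in\cQ$ have an integer $r_a\ge2$, a distribution $\cD_a$ on subsets of
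$\cI'$, and a subadditive valuation $f_a$. Suppose that for some $\lambda<1$,
\begin{equation}
\label{eq:load}
  \sum_{a\in\cQ}(r_a-1)\Pr_{P\sim\cD_a}[j\in P]\le\lambda
  \qquad\text{for all }j\in\cI'.
\end{equation}
Then we can sample sets $P_a\sim\cD_a$ and pairwise disjoint sets
$R_a\subseteq P_a$ such that
\[
  \Pr\big[f_a(R_a)<\tfrac12f_a(P_a)\big]\le\frac1{r_a}
  \qquad\text{for all }a\in\cQ.
\]
In expectation, this takes at most $m/(1-\lambda)$ draws from each $\cD_a$ and time
polynomial in $m$, $|\cQ|$ and $1/(1-\lambda)$.
\end{lemma}

\begin{proof}
We use the following procedure.

\paragraph{TreeRounding.}
\begin{enumerate}
\item Consider the following rooted tree, which is infinite in general. The root
  has no type, and every other node has a type in $\cQ$. For each $a\in\cQ$ other
  than its own type, a node has a \emph{family} of $r_a-1$ children of type $a$.
\item Give each family of type $a$ one label, drawn independently from $\cD_a$.
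  Let $P_a$ be the label of the root's family of type $a$.
\item Every item of $\cI'$ \emph{reaches} the root. It reaches another node if it
  reaches that node's parent and belongs to the label of that node's family.
\item Each item independently picks a uniformly random node among those it
  reaches. Let $R_a$ be the set of items that pick a type-$a$ child of the root or
  a descendant of such a child.
\end{enumerate}

By \eqref{eq:load}, a node reached by $j$ has in expectation at most $\lambda$
children reached by $j$. Hence $j$ reaches at most
$\sum_{d\ge0}\lambda^d=1/(1-\lambda)$ nodes in expectation, and step 4 is almost
surely well defined. We generate only the nodes that some item reaches, which
gives the bounds on draws and time. The sets $R_a$ are disjoint, and
$R_a\subseteq P_a$.

Now fix $a$, write $r=r_a$, and condition on $P_a=P$. Delete the edges between the
root and its $r-1$ children of type $a$. This leaves $r$ trees. The top node of
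each has one family of every type except $a$, and all lower nodes follow the same
rule. So \emph{these $r$ labeled trees are independent and identically
distributed}. Moreover, every item of $P$ reaches all $r$ top nodes.

Let $L_k$ be the set of items of $P$ that pick a node in the $k$-th tree, where
the first tree is the one containing the root. Then $R_a=P\setminus L_1$. The
uniform choice in step 4 treats the $r$ trees alike, so $L_1,\ldots,L_r$ are
identically distributed. They are also disjoint. Thus for $k\ne k'$, the sets
$P\setminus L_k$ and $P\setminus L_{k'}$ cover $P$, and
\[
  f_a(P\setminus L_k)+f_a(P\setminus L_{k'})\ge f_a(P).
\]
The $r$ events $f_a(P\setminus L_k)<\frac12f_a(P)$ are therefore mutually
exclusive and equally likely. Each has probability at most $1/r$.
\end{proof}

In phase 4 we apply Lemma~\ref{lem:tree} once, to all requests $a=(i,t)$, with
$r_a=2^t$, $\cD_a=\cD_{i,t}$ and $f_a=v_i$. By Lemma~\ref{lem:split} and
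$\sum_i x_{ij}\le1$, the left side of \eqref{eq:load} is at most
\[
  \sum_{i\in\cA'}x_{ij}\sum_{t\ge1}\frac{2^t-1}{4^t-1}
  \le\sum_{t\ge1}\frac1{2^t+1}
  \le\frac13+\frac15+\sum_{t\ge3}2^{-t}<\frac45,
\]
so we may take $\lambda=4/5$. Agent $i$ receives $T_i=\bigcup_t R_{i,t}$. Define
her \emph{loss} $\ell_i$ as the least integer $\ell\ge0$ such that
\begin{equation}
\label{eq:loss}
  U_i\le3\cdot4^{\ell}\max\{v_i(T_i),\nu_i\}.
\end{equation}
In particular, $\ell_i=0$ for $i\notin\cA'$.

\begin{lemma}
\label{lem:loss}
For every agent $i$, we have $\E[\ell_i]\le2$.
\end{lemma}

\begin{proof}
We claim that $\Pr[\ell_i>t]\le2^{-t}$ for all integers $t\ge0$. This is trivial
for $t=0$. If $U_i/4^t\le\nu_i$, then $\ell_i\le t$ always. In the remaining case,
$(i,t)$ is a request. By Lemmas~\ref{lem:split} and~\ref{lem:tree}, with
probability at least $1-2^{-t}$ we have $2v_i(T_i)+\nu_i\ge U_i/4^t$, and then
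$\ell_i\le t$. This proves the claim, and
$\E[\ell_i]=\sum_{t\ge0}\Pr[\ell_i>t]\le2$.
\end{proof}

\subsection{Rematching and the final bound}

Inequality \eqref{eq:loss} credits agent $i$ with an item of value $\nu_i$ that
she may not own. The final matching makes up for this, by the following known
lemma. Its proof is one exchange argument, given in
Appendix~\ref{app:rematching}.

\begin{lemma}[rematching]
\label{lem:rematch}
Let $\pi$ match some of the agents to distinct items of $\cH$. Put
$b_i=v_i(\pi(i))$ for these agents and $b_i=0$ for the others. For any numbers
$w_i\ge0$, there is a matching $\rho:\cA\to\cH$ with
\[
  \prod_{i\in\cA}\max\{w_i,v_i(\rho(i))\}\ge\prod_{i\in\cA}\max\{w_i,\nu_i,b_i\}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Let $(O_i)_{i\in\cA}$ be an optimal allocation and let $h_i=|O_i\cap\cH|$. If
$h_i>0$, let $\pi(i)$ be the item of $O_i\cap\cH$ that agent $i$ values most.
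Define $b_i$ as in Lemma~\ref{lem:rematch}, and let
$M_i=\max\{v_i(T_i),\nu_i,b_i\}$. That lemma with $w_i=v_i(T_i)$, together with
monotonicity and the choice of $\sigma$, gives
\[
  \NSW(\cS)^n\ge\prod_{i\in\cA}v_i(T_i+\rho(i))\ge\prod_{i\in\cA}M_i .
\]
Let $g_i=v_i(O_i\setminus\cH)/U_i$ for $i\in\cA'$, and $g_i=0$ otherwise. By
subadditivity and \eqref{eq:loss},
\[
  v_i(O_i)\le g_iU_i+h_ib_i\le(g_i+h_i)\cdot3\cdot4^{\ell_i}M_i .
\]
We have $\sum_i g_i\le n$ by Lemma~\ref{lem:lp}, and $\sum_i h_i\le|\cH|=n$. By the
AM--GM inequality, the geometric mean of the numbers $g_i+h_i$ is at most $2$.
Taking geometric means above, and writing $\bar\ell=\frac1n\sum_i\ell_i$, we obtain
\[
  \OPT\le6\cdot4^{\bar\ell}\cdot\NSW(\cS).
\]
Finally, Jensen's inequality and Lemma~\ref{lem:loss} give
\[
  \E[\NSW(\cS)]\ge\frac{\OPT}{6}\,\E\big[4^{-\bar\ell}\big]
  \ge\frac{\OPT}{6}\cdot4^{-2}=\frac{\OPT}{96}.\qedhere
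\]
\end{proof}

\section{The main theorem for subadditive valuations}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Given a demand oracle for each agent's subadditive valuation, one can compute an
allocation $\cS$ with $\E[\NSW(\cS)]\ge\OPT/96$ in expected polynomial time.
Moreover, for any $\delta\in(0,1)$, one can compute an allocation that satisfies
$\NSW(\cS)\ge\OPT/100$ with probability at least $1-\delta$, with worst-case
running time and number of queries polynomial in the input size and
$\log(1/\delta)$.
\end{theorem}

\begin{proof}
Phases 1 and 5 are maximum-weight bipartite matching problems, with logarithms of
the positive values as weights. Phase 2 takes polynomial time by
Appendix~\ref{app:lp}. Phase 3 writes down at most $n\log_4(m+1)$ distributions of
polynomial support, using value queries. Phase 4 takes expected polynomial time by
Lemma~\ref{lem:tree} with $\lambda=4/5$. The first claim now follows from
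Theorem~\ref{thm:ratio}.

Since $\NSW(\cS)\le\OPT$ always, a run achieves $\OPT/100$ with probability at
least $\frac1{96}-\frac1{100}=\frac1{2400}$. Abort a run when it exceeds $4800$
times the polynomial bound on its expected running time. By Markov's inequality,
it still succeeds with probability at least $\frac1{4800}$. Return the best
allocation from $\lceil4800\ln(1/\delta)\rceil$ independent runs, or any
allocation if all are aborted.
\end{proof}

\appendix

\section{Solving the Harmonic LP}
\label{app:lp}

We use a standard consequence of the ellipsoid method \cite[Chapter~6]{GLS88}.
Suppose that a feasible, bounded LP has coefficients of polynomial bit length and
polynomially many constraints besides nonnegativity, and that its dual has a
polynomial-time separation oracle. Then an optimal solution with polynomial support
can be found in polynomial time.

The dual of \eqref{eq:lp} has variables $\beta_i,p_j,\mu_{i,k}\ge0$ and
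$q_i\in\RR$. It minimizes $\sum_i q_i+\sum_j p_j+\sum_{i,k}\mu_{i,k}$ subject to
\[
  \nu_i\beta_i+\mu_{i,k}\ge\frac1k\quad\forall i,k,\qquad\qquad
  q_i\ge\beta_i\,v_i(S)-\sum_{j\in S}p_j\quad\forall i,\ S\subseteq\cI'.
\]
The first family has polynomial size. For the second, it suffices to find for each
$i$ a set $S$ maximizing the right side. If $\beta_i=0$, the empty set does so. If
$\beta_i>0$, we make one demand query, with price $p_j/\beta_i$ for $j\in\cI'$ and
the prohibitive price $v_i(\cI)+1$ for $j\in\cH$.

\section{The rematching lemma}
\label{app:rematching}

\begin{proof}[Proof of Lemma~\ref{lem:rematch}]
An \emph{assignment} gives each agent $i$ exactly one of the following: nothing,
worth $w_i$; an item $j\in\cH$ held by no other agent, worth $v_i(j)$; or, if
$\nu_i>0$, a token, worth $\nu_i$. The worth of an assignment is the product of
these $n$ numbers. Letting each agent take the best available among nothing,
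$\pi(i)$ and a token gives an assignment of worth $\prod_i\max\{w_i,\nu_i,b_i\}$.
We show how to remove a token without decreasing the worth.

Let $i_1$ hold a token. For $s=1,2,\ldots$, let $i_{s+1}$ be the agent holding
$\tau(i_s)$, if there is one. No agent occurs twice, because $i_1$ holds no item
and each later agent determines her predecessor through the one item she holds. So
the sequence ends at an agent $i_k$ such that nobody holds $\tau(i_k)$.

Modify $\tau$ by giving $i_1$ her best item in $\cI'$ and giving $\tau(i_s)$ to
$i_{s+1}$ for all $s<k$. The result is again a matching, so its product is at most
that of $\tau$. Cancelling the positive factors of the other agents, we get
\[
  \nu_{i_1}\prod_{s=1}^{k-1}v_{i_{s+1}}(\tau(i_s))
  \le\prod_{s=1}^{k}v_{i_s}(\tau(i_s)).
\]
The left side is the current contribution of $i_1,\ldots,i_k$ to the worth. Let
each of these agents give up what she holds and take $\tau(i_s)$ instead. No other
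agent holds any of these items, so we obtain an assignment with one token fewer and
no smaller worth.

When no tokens remain, extend the assignment of items to a matching
$\rho:\cA\to\cH$, which is possible since $|\cH|=n$. Each agent's worth is at most
$\max\{w_i,v_i(\rho(i))\}$, and the lemma follows.
\end{proof}

\end{document}
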